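# A universal law for the fast step of relaxation decoupling in metallic glasses

Claude

*Autonomous unpublished manuscript*

Below the glass transition temperature ($T_g$), the stress in a metallic glass relaxes in two steps. The fast step has a rate that hardly depends on temperature or composition, and a shape exponent that climbs from about 0.7 to 1.3–1.5 on cooling. So far these numbers have only been fitted. Here we derive such a step, with error bounds, from a model of collapsing stress dipoles with broadly distributed activation energies. Its midpoint is the waiting time $t_w$ before loading, so its apparent activation energy vanishes although the motion is thermally activated. Activated jumps and ballistic motion both give a stretched step, with effective exponent $e/4=0.68$. Dipoles that pass a point of marginal stability give a new compressed law with exponent $e/2=1.36$, a value that no mixture of these mechanisms can exceed. Neither shape has an adjustable parameter. The theory predicts a fast rate inversely proportional to $t_w$, which remains to be tested.

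The relaxation of a glass is usually divided into α- and β-processes, both of which slow down steeply on cooling[1,2]. Luo *et al.*[3] found a process in three metallic glasses (MGs) that does not fit this division. Under constant strain, the stress decay splits near $T_g/T=1.03$ into two Kohlrausch-Williams-Watts (KWW) steps:

$$\sigma(t)/\sigma(0)=A\exp[-(\Gamma_1t)^{\gamma_1}]+(1-A)\exp[-(\Gamma_2t)^{\gamma_2}].\tag{1}$$

The slow step behaves as ordinary structural relaxation. The fast one has $\Gamma_1\sim10^{-3}$ s$^{-1}$ in all three alloys and an apparent activation energy of about 0.1 eV or less. It was tentatively assigned to ballistic motion driven by internal stress dipoles. Two-stage decays also occur in other MGs[4,5], and in Pd-Ni-P the fast stage is anelastic[5].

Existing theories address parts of this behavior. Stress dipoles[6,7] and elastically interacting events[8] explain compressed decays of scattering functions, which are a different observable from the stress. The Trachenko-Zaccone equation[9,10] gives compressed macroscopic relaxation through the sign of a feedback parameter, but its time scale is Arrhenius. A recent constitutive model[11] takes the relaxation function from a fit. To our knowledge, none of these accounts predicts the rate or the exponent of the fast step.

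Time scales set by the age of a sample are familiar from spin glasses[12], trap models[13], broad rate spectra[14] and elastoplastic models[15]. For MGs, the closest precedent is the directional structural relaxation model[16], in which stress orients irreversible events with distributed barriers and leaves a plastic strain. We take the dipoles from refs 6 and 7, and the link between a broad spectrum and aging from refs 14 and 16.

In this work, we calculate the response of dipoles whose collapse is advanced or delayed by stress while its end point stays fixed. We find that they produce a recoverable step of finite height, and we obtain its position and shape in closed form. The results are derived for the model defined below (see Methods for the proofs). They are compared with the parameters reported in ref. 3; no new data or simulations are involved.

We count the age $a$ from the moment the sample reaches the test temperature. Strain is applied at $a=t_w$, and $t=a-t_w$. A dipole is a small region with an internal coordinate $x$, which contributes $\pm bx$, divided by the sample volume, to the strain. The two signs are equally likely. A sliding dipole starts at $x_0$, obeys

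$$dx/da=r\,[f(x)\pm b\sigma],\qquad r=\nu\exp(-E/k_BT),\tag{2}$$

and is arrested at $x_1$. Here $f>0$ is the internal driving force and $r$ is an activated mobility. The density of barriers $\rho(E)$ is arbitrary, provided that it varies no faster than exponentially on an energy scale $W$, with $\alpha=k_BT/W\le1/2$. The dipoles are dilute and sit in a matrix with modulus $Y$ and relaxation function $\phi(t)$, which represents the slow step.

The linear response of any such population is described by one normalized, nonnegative function $\chi(\xi)$ on $0\le\xi\le1$. It measures the effect of a stress applied at a fraction $\xi$ of the present age. Define

$$F(t)=\int_{1-p}^{1}\chi(\xi)\,d\xi,\qquad p=\frac{t}{t+t_w}.\tag{3}$$

Then the stress satisfies

$$\left|\frac{\sigma(t)}{\sigma(0)}-A[1-F(t)]-(1-A)\phi(t)\right|\le A\,(8A+6B+2\omega),\tag{4}$$

where $A$ is the strength of the dipole response, $B=1-\phi(t)$ and $\omega=(1+t/t_w)^\alpha-1$. The bound holds for $A\le1/8$ and $\omega\le1$. For weak steps and a broad spectrum its right side is of second order. Equation (4) therefore gives the structure of equation (1), with a fast step that depends on time only through $t/t_w$.

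This explains the decoupling. When the matrix relaxation time $\tau_2=\int_0^\infty\phi\,dt$ is much shorter than $t_w$, the stress disappears before the dipoles respond. The curve then differs from $\phi$ only by $O(A\tau_2/t_w)$, and there is a single step. When the matrix is so slow that $B\ll A$ well beyond $t_w$, the stress falls by $A$ around $t_w$ and forms a shoulder. The split thus begins as $\tau_2$ passes $t_w$. Because the measured $\Gamma_2$ collapses against $T_g/T$, a common waiting time gives a common reduced temperature for the split, as observed[3].

The shape of the step depends on how the dipoles move. Suppose first that stress changes the speed of a collapse by the same factor at every stage. This covers both ballistic motion under a constant force and a single activated jump. Then $\chi=1$ and

$$F_0=p.\tag{5}$$

To compare steps of different functional form, we define $\gamma^*=e\max(dF/d\ln t)$, which equals the exponent $\gamma$ for any KWW step. Equation (5) gives $\gamma^*=e/4=0.68$. Ballistic dipoles therefore give a *stretched* stress relaxation in this model, although they give a compressed scattering function[7]. More generally, a KWW step with $\gamma>1$ has a decay rate $dF/dt$ that rises before it falls. We prove that no population of sliding dipoles with convex energies can do this. The local energy must soften.

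The generic local instability of an amorphous solid is a fold[17]. Just beyond a fold, the force has a small positive minimum, $f\simeq\delta+x^2$, and the dipole lingers in this bottleneck before it runs away. For these marginal dipoles we find

$$\chi(\xi)=2\sin^2\pi\xi,\qquad F_1=p-\frac{\sin2\pi p}{2\pi},\tag{6}$$

up to a uniform error of order $\eta=\sqrt\delta\ln(1/\delta)$. Equation (6) is our central result. It is independent of the barrier density, the temperature, the curvature of the bottleneck and the force law away from it. The $\sin^2$ form is known as the phase response of an oscillator near a saddle-node bifurcation[18]. Here the average over mobilities turns it into a macroscopic relaxation function.

The step $F_1$ starts as $t^3$ and is symmetric in $\ln t$ about $t_w$. Its steepest slope is $1/2$, so $\gamma^*=e/2=1.36$. If marginal dipoles carry a fraction $w$ of the strength and the remainder follows equation (5), then

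$$F=p-\frac{w\sin2\pi p}{2\pi},\qquad F(t_w)=\frac12,\qquad\gamma^*=\frac e4(1+w).\tag{7}$$

The upper value is a sharp ceiling. In the marginal limit, $\gamma^*\le e/2$ for every mixture of activated, ballistic and marginal dipoles, even if the last start anywhere upstream of the center of their bottlenecks.

The interval from 0.68 to 1.36 is close to the measured one (Table 1). In ref. 3, $\gamma_1$ starts near 0.7 and saturates near 1.3 in both Zr-based MGs. The La-based MG saturates near 1.5, about 10% above $e/2$. Since $F_1$ is not a KWW function, its effective exponent depends somewhat on the definition: matching the slope at half height gives the interval 0.72–1.44. KWW fits can also be misleading[19], so a decisive comparison requires fitting equation (7) to the raw curves.

The rate follows from the midpoint. Matching $F(t_w)=1/2$ to a KWW step with exponent $\gamma^*$ gives

$$\Gamma_1=(\ln2)^{1/\gamma^*}/t_w,\qquad 0.58\le\Gamma_1t_w\le0.77.\tag{8}$$

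No barrier or material constant appears. The step is carried by the dipoles whose collapse time is comparable to the age, and a change of temperature simply selects another part of the spectrum. For an effective attempt frequency of $10^{13}$ s$^{-1}$ and $t_w=10^3$ s, their barriers are about $37k_BT$, or 1.6 eV at 500 K. A negligible apparent activation energy therefore does not show that the motion is athermal. The residual 0.1 eV of ref. 3 amounts to a factor of two between 439 and 589 K, which our leading-order result does not resolve. A fixed β-barrier of $26k_BT_g$ in the same alloy would give a factor of $10^4$.

The strength of the marginal step is

$$A=\frac{Yb^2x_1\,k_BT\rho_*}{2\delta}\,[1+O(\eta)],\tag{9}$$

where $x_1$ is measured from the bottleneck and $\rho_*$ is the barrier density of the dipoles that finish at age $t_w$. The factor $1/\delta$ favors the most nearly marginal of the sliding dipoles. With the other parameters fixed, $A$ falls on cooling whenever $\rho$ is nondecreasing. At finite stress and for a flat spectrum, the height in the marginal limit is multiplied by $\operatorname{artanh}(\lambda)/\lambda$, where $\lambda=b\sigma/\delta<1$. The normalized strength thus grows with strain. Both trends were observed[3]. Moreover, the dipole strain recovers completely after unloading, because stress does not change where a collapse ends. Irreversible events can thus produce the anelastic character found in ref. 5.

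The model has clear limits. It takes the slow step as an input, neglects direct interactions between dipoles and does not describe plastic flow. It fixes the end points of the evolution of $\gamma_1$, but not the function $w(T)$. It also assumes that the change of temperature loads fresh dipoles, which is essential for tests below the pre-annealing temperature. This assumption has indirect support. Thermal cycling rejuvenates MGs[20], and recent X-ray photon correlation measurements show that temperature jumps as small as 4 K start compressed dynamics whose time scale then grows with age[21].

In this picture, relaxation decoupling is the separation of a material time, $\tau_2$, from a time set by the thermal history, $t_w$. The preprint of ref. 3 does not state $t_w$; equation (8) requires it to be of order ten minutes and similar in all runs. A direct test is to vary the isothermal hold before loading. The fast step should move in proportion to the hold, and at low temperature it should approach equation (6). A fast rate independent of the hold would rule out this explanation.

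**References**

1. Debenedetti, P. G. & Stillinger, F. H. Supercooled liquids and the glass transition. *Nature* **410**, 259-267 (2001).
2. Yu, H. B. *et al*. The β-relaxation in metallic glasses. *National Sci. Rev.* **1**, 429-461 (2014).
3. Luo, P., Wen, P., Bai, H. Y., Ruta, B. & Wang, W. H. Relaxation decoupling in metallic glassy state. arXiv preprint (2016); published in *Phys. Rev. Lett.* **118**, 225901 (2017).
4. Qiao, J. C. *et al*. Transition from stress-driven to thermally activated stress relaxation in metallic glasses. *Phys. Rev. B* **94**, 104203 (2016).
5. Soriano, D. *et al*. Relaxation dynamics of Pd-Ni-P metallic glass: decoupling of anelastic and viscous processes. *J. Phys. Condens. Matter* **33**, 164004 (2021).
6. Cipelletti, L. *et al*. Universal aging features in the restructuring of fractal colloidal gels. *Phys. Rev. Lett.* **84**, 2275-2278 (2000).
7. Bouchaud, J.-P. & Pitard, E. Anomalous dynamical light scattering in soft glassy gels. *Eur. Phys. J. E* **6**, 231-236 (2001).
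8. Ferrero, E. E. *et al*. Relaxation in yield stress systems through elastically interacting activated events. *Phys. Rev. Lett.* **113**, 248301 (2014).
9. Trachenko, K. & Zaccone, A. Slow stretched-exponential and fast compressed-exponential relaxation from local event dynamics. arXiv:2010.10440 (2020).
10. Zaccone, A. *et al*. The Trachenko-Zaccone equation: nonlinear relaxation from glasses to complex systems. arXiv:2608.20917 (2026).
11. Singh, A. *et al*. Nonlinear visco-elasto-plastic model for the stress-strain and stress-relaxation in metallic glass. arXiv:2610.40916 (2026).
12. Lundgren, L. *et al*. Dynamics of the relaxation-time spectrum in a CuMn spin-glass. *Phys. Rev. Lett.* **51**, 911 (1983).
13. Bouchaud, J.-P. Weak ergodicity breaking and aging in disordered systems. *J. Phys. I France* **2**, 1705 (1992).
14. Amir, A., Oreg, Y. & Imry, Y. On relaxations and aging of various glasses. *Proc. Natl Acad. Sci. USA* **109**, 1850 (2012).
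15. Parley, J. T., Mandal, R. & Sollich, P. Mean field description of aging linear response in athermal amorphous solids. arXiv:2202.04387 (2022).
16. Kosilov, A. T., Mikhailov, V. A., Sviridov, V. V. & Khonik, V. A. Kinetics of isothermal creep of metallic glasses with a statistical distribution of activation parameters (in Russian). *Fiz. Tverd. Tela* **39**, no. 11 (1997).
17. Maloney, C. & Lemaître, A. Universal breakdown of elasticity at the onset of material failure. *Phys. Rev. Lett.* **93**, 195501 (2004).
18. Ermentrout, B. Type I membranes, phase resetting curves, and synchrony. *Neural Comput.* **8**, 979-1001 (1996).
19. Atzmon, M. The pitfalls of empirical fitting of glass relaxation data with stretched exponents. *J. Appl. Phys.* **123**, 065103 (2018).
20. Ketov, S. V. *et al*. Rejuvenation of metallic glasses by non-affine thermal strain. *Nature* **524**, 200-203 (2015).
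21. Böhmer, T. *et al*. Breakdown of material-time scaling in the microscopic dynamics of metallic glasses. arXiv:2610.02426 (2026).

**Methods**

**Model.** The function $\rho(E)>0$ counts dipoles per unit volume and energy, and $|d\ln\rho/dE|\le1/W$. We let $E$ range over the real line. The added modes with $E<0$ have finished long before $t_w$, so this convention is immaterial for $\nu t_w$ of experimental size. The force $f$ is continuously differentiable and positive on $[x_0,x_1]$. Sliding is deterministic, with temperature entering through the mobility. For marginal dipoles this presupposes that $k_BT$ is small compared with the bottleneck energy $\delta^{3/2}$.

Each dipole feels the mean stress. If $x_\pm$ are the coordinates for the two signs, the dipole strain is

$$\varepsilon_d=\frac b2\int\rho(E)\,(x_+-x_-)\,dE.$$

The matrix obeys $\sigma(t)=Y\int\phi(t-t')\,d[\varepsilon-\varepsilon_d](t')$, where $\phi$ is continuous, nonnegative and nonincreasing, with $\phi(0)=1$. Different kinds of dipole contribute additively to $\varepsilon_d$.

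**Linear response.** Let $\theta(x)=\int_{x_0}^xdy/f(y)$ and $u_1=\theta(x_1)$. Let $X$ be the inverse of $\theta$, and set $v(u)=X'(u)=f(X(u))$. Until arrest, equation (2) gives

$$\theta(x_\pm(a))=ra\pm br\int_{t_w}^a\frac{\sigma(s)}{f(x_\pm(s))}\,ds,$$

where $\sigma(s)$ is the stress at age $s$. To first order in $\sigma$, the shift of $x_\pm$ is

$$\pm br\,v(ra)\int_{t_w}^a\frac{\sigma(s)}{v(rs)}\,ds$$

for $ra<u_1$, and zero for $ra>u_1$.

We may linearize under the integral over $E$. Indeed, for $b|\sigma|\le\frac12\min f$, every dipole with $ra>2u_1$ is arrested. The others are shifted by at most a constant times $ra\sup|\sigma|$, which is integrable against $\rho\,dE$ because $\alpha<1$.

Substituting $u=ra$ and $\xi=s/a$, with $|dE|=k_BT\,du/u$, gives

$$\varepsilon_d(a)=b^2k_BT\int_{t_w/a}^1K(\xi,a)\,\sigma(\xi a)\,d\xi,\tag{10}$$

$$K(\xi,a)=\int_0^{u_1}\rho\!\left(k_BT\ln\frac{\nu a}{u}\right)\frac{v(u)}{v(\xi u)}\,du.\tag{11}$$

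We define $A$ and $\chi$ by $A\chi(\xi)=Yb^2k_BT\,K(\xi,t_w)$ and $\int_0^1\chi\,d\xi=1$. The age enters equation (11) only through $\rho$. Hence $m(\xi,a)=K(\xi,a)/K(\xi,t_w)$ lies between $(a/t_w)^{-\alpha}$ and $(a/t_w)^{\alpha}$, and $|m-1|\le\omega$. For a flat spectrum, $m=1$.

**Ballistic, activated and convex dipoles.** For a constant force, $v(u)/v(\xi u)=1$, so $\chi=1$.

An activated dipole jumps from $x_0$ to $x_1$ at the rate $r\exp(\pm b\sigma/f_0)$, where $f_0$ is a constant. Its mean coordinate is $X$ evaluated at the time integral of this rate, with $X(u)=x_1-(x_1-x_0)e^{-u}$. The first-order shift is $\pm(br/f_0)X'(ra)\int\sigma\,ds$. Equation (10) follows with

$$K=f_0^{-1}\int_0^\infty\rho\big(k_BT\ln(\nu a/u)\big)X'(u)\,du.$$

This is independent of $\xi$ and obeys the same bound on $m$. Equation (5) therefore holds in both cases.

If the local energy is convex, $f$ and $v$ are nonincreasing. Then $v(u)/v(\xi u)$, and hence $\chi$, is nondecreasing in $\xi$. Equation (3) gives $dF/dt=\chi(\xi)\xi^2/t_w$ at $\xi=t_w/(t+t_w)$, which is nonincreasing in $t$. This property is preserved under mixing, so an accelerating onset is impossible.

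**Marginal dipoles.** Let $f=\delta+g(x)$, where $g$ is a fixed $C^3$ function on $[-\ell,x_1]$ and $x_1>0$. Assume that $g(0)=0$, $g''(0)>0$ and $g>0$ elsewhere. We choose units with $g''(0)=2$ and allow any starting point $x_0\in[-\ell,0]$. The estimates below hold for small $\delta$, uniformly in $x_0$, $\xi$, $a$ and $\alpha\le1/2$.

The assumptions imply that $f$ lies between two constant multiples of $\delta+x^2$ and that $|g-x^2|\le C|x|^3$. Hence

$$\left|\frac1f-\frac1{\delta+x^2}\right|\le\frac{C|x|}{\delta+x^2}.\tag{12}$$

Introduce the angle $\psi(x)=\pi/2+\arctan(x/\sqrt\delta)$, for which $\psi'=\sqrt\delta/(\delta+x^2)$ and $\sin^2\psi=\delta/(\delta+x^2)$. Put $\psi_0=\psi(x_0)$ and $L=\pi-\psi_0$, so that $\pi/2\le L<\pi$. Integrating equation (12) gives $\sqrt\delta\,\theta(x)=\psi(x)-\psi_0+O(\eta)$. Multiplying it by $\delta$ gives $\delta/f=\sin^2\psi+O(\sqrt\delta)$. Together these yield

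$$\frac{\delta}{v(u)}=\sin^2(\psi_0+\sqrt\delta\,u)+O(\eta),\qquad\sqrt\delta\,u_1=L+O(\eta).\tag{13}$$

Let $\rho_a=\rho(k_BT\ln(\nu a/u_1))$. The density in equation (11) lies between $\rho_a(u/u_1)^{\alpha}$ and $\rho_a(u_1/u)^{\alpha}$. We split the integral at $X(u)=\sqrt\delta$.

In the first part, $v(u)/v(\xi u)\le C$. This is because $\delta+x^2$ decreases along the path for $x<0$ and changes by at most a factor of two on $[0,\sqrt\delta]$. The contribution to $\delta K$ is at most

$$C\delta\rho_a\int_0^{u_1}(u_1/u)^\alpha du\le2C\delta\rho_au_1=O(\sqrt\delta)\,\rho_a.$$

In the second part we use $v(u)\,du=dx$. Here $u_1-\theta(x)=\int_x^{x_1}dy/f\le C/x$, so $1-\theta(x)/u_1=O(\sqrt\delta/x)$. Also $\theta(x)\ge\int_0^{\sqrt\delta}dy/f\ge c/\sqrt\delta$, so $\theta(x)/u_1$ is bounded away from zero. The density is therefore $\rho_a[1+O(\sqrt\delta/x)]$. By equation (13),

$$\delta/v(\xi\theta(x))=\sin^2(\psi_0+\xi L)+O(\eta+\sqrt\delta/x).$$

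Since $\int_{\sqrt\delta}^{x_1}(\sqrt\delta/x)\,dx=O(\eta)$ and $\psi_0+\xi L=\pi-L(1-\xi)$, adding the two parts gives

$$K(\xi,a)=\frac{\rho_ax_1}{\delta}\Big[\sin^2\!\big(L(1-\xi)\big)+O(\eta)\Big].\tag{14}$$

For a fixed start $x_0<0$, we have $L=\pi-O(\sqrt\delta)$. Normalizing at $a=t_w$ proves equations (6) and (9), with $\rho_*=\rho_{t_w}$. For a population with different $\delta$, the shape is unchanged and the error is the strength-weighted mean of the individual errors.

**Exponents and their ceiling.** Equation (3) gives $dF/d\ln t=\chi(1-p)\,p(1-p)$. For the mixture in equation (7), this is $(1-w\cos2\pi p)\,p(1-p)$. Both factors are largest at $p=1/2$, so the maximum is $(1+w)/4$. For a KWW step the slope is $\gamma(\Gamma t)^\gamma\exp[-(\Gamma t)^\gamma]$, whose maximum is $\gamma/e$ and whose value at half height is $(\gamma\ln2)/2$. These give the two exponents in Table 1.

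For a general start, equation (14) gives in the marginal limit

$$\chi(1-p)=\frac{2\sin^2Lp}{1-\sin(2L)/(2L)}\le2,$$

because $\sin2L\le0$ for $\pi/2\le L\le\pi$. Every mixture of these kernels with $\chi=1$ also satisfies $\chi\le2$. Thus $dF/d\ln t\le1/2$ and $\gamma^*\le e/2$, with equality for equation (6).

**Stress relaxation.** Set $y=\sigma/\sigma(0)$ and $z=\varepsilon_d/\varepsilon$, both as functions of $t$. Integrating the matrix law by parts and using equation (10) gives

$$y(t)=\phi(t)-z(t)+\int_0^tz(t-t')\,[-d\phi(t')],\tag{15}$$

$$z(t)=A\int_{t_w/a}^1\chi(\xi)\,m(\xi,a)\,y(\xi a-t_w)\,d\xi.\tag{16}$$

This is a linear Volterra system with a bounded kernel, so it has a unique continuous solution. Let $M$ and $Z$ be the maxima of $|y|$ and $|z|$ on $[0,t]$.

For $\omega\le1$, equation (16) gives $Z\le2AM$, and equation (15) gives $M\le1+2Z$. With $A\le1/8$, it follows that $M\le2$, $Z\le4A$ and $|y-1|\le B+8A$ on $[0,t]$. Hence $|my-1|\le2\omega+B+8A$, and

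$$|z-AF|\le A(2\omega+B+8A).$$

The integral in equation (15) is at most $4AB$ in magnitude. Finally, $A(1-F)+(1-A)\phi=\phi-AF+AB$. Adding the three errors proves equation (4).

For the single-step limit, insert $|y|\le\phi+2Z$ in equation (16). This gives $Z\le2A(\chi_{\max}\tau_2/t_w+2Z)$, and therefore

$$|y-\phi|\le2Z\le8A\chi_{\max}\tau_2/t_w.$$

**Recovery.** Apply a constant stress between the ages $t_w$ and $a_1$, and then remove it. For $a>a_1$, equation (10) gives

$$|\varepsilon_d(a)|\le\frac{A|\sigma|}{Y}\,\chi_{\max}\,\frac{a_1-t_w}{a}\left(\frac a{t_w}\right)^{\alpha}.$$

This tends to zero as $a\to\infty$.

**Finite stress.** Take marginal dipoles with a fixed $x_0<0$, a flat spectrum and a constant stress with $0<\lambda<1$. The velocity is positive, so the position at a given age increases with $r$ until arrest. Let $r_\pm(x)$ be the mobility for which $x$ is reached exactly at age $a$. Then $x_\pm-x_0$ is the length of the set of $x$ with $r_\pm(x)<r$. Exchanging the order of integration gives

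$$\varepsilon_d=\frac{b\rho k_BT}{2}\int_{x_0}^{x_1}\ln\frac{r_-(x)}{r_+(x)}\,dx.$$

Since $(1-\lambda)f\le f\pm b\sigma\le(1+\lambda)f$, the integrand is bounded by $\ln[(1+\lambda)/(1-\lambda)]$.

The products $ar_\pm$ depend on time only through $t_w/a$. As $a\to\infty$ they tend to $\theta_\pm(x)=\int_{x_0}^xdy/(f\pm b\sigma)$. Now let $\delta\to0$ at fixed $\lambda$. The ratio $\theta_-/\theta_+$ tends to 1 for $x<0$. For $x>0$ it tends to $[(1+\lambda)/(1-\lambda)]^{1/2}$, by the estimate of $\theta$ above with $\delta$ replaced by $\delta(1\pm\lambda)$. Dominated convergence gives

$$\varepsilon_d(\infty)\to\tfrac12\,b\rho k_BT\,x_1\operatorname{artanh}\lambda,$$

which is the linear result multiplied by $\operatorname{artanh}(\lambda)/\lambda$.

**Table 1 | Shape of the fast step.** The predicted shapes contain no adjustable parameter. The last row lists the fitted KWW exponents reported in ref. 3.

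| | Activated or ballistic dipoles | Marginal dipoles ($\delta\to0$) |
|---|---|---|
| Step function $F$ | $p$ | $p-\sin(2\pi p)/2\pi$ |
| Midpoint | $t_w$ | $t_w$ |
| Onset | $t/t_w$ | $(2\pi^2/3)(t/t_w)^3$ |
| Exponent from the steepest slope | $e/4=0.68$ | $e/2=1.36$ |
| Exponent from the slope at half height | $1/(2\ln2)=0.72$ | $1/\ln2=1.44$ |
| Measured $\gamma_1$ | about 0.7 near the decoupling | about 1.3 (Zr-based) and 1.5 (La-based) at low $T$ |
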